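\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\0}{\hat{0}}
\newcommand{\1}{\hat{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Face vectors of Eulerian lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear inequalities satisfied by the $f$-vectors of Eulerian lattices are
determined in every rank. Apart from one inequality in rank six, there are only
the evident ones. In any closed subcone of the interior of the resulting cone,
all but finitely many integer points are $f$-vectors. B\'ar\'any's inequality and
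unimodality hold for Eulerian lattices exactly up to rank six. The number of
maximal chains is at most a constant times the number of elements exactly up to
rank five.
\end{abstract}

\section{Introduction}

The problem of describing the face numbers of convex polytopes goes back to
Steinitz (\cite{Steinitz}), who solved it in dimension three. In higher
dimensions one asks first for the linear inequalities, and one asks for them also
in wider classes of objects. Ziegler (\cite{Ziegler}) discusses this question in
dimension four for polytopes, for strongly regular spheres, and for connected
Eulerian lattices. An Eulerian lattice keeps two features of a polytope: faces
intersect in faces, and Euler's relation holds in every interval. (See
\cite{Stanley} for a survey.)

Without the lattice condition a good deal is known, even for flag vectors.
Billera and Hetyei (\cite{Billera-Hetyei}) found the cone for graded posets, and
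Bayer and Hetyei (\cite{Bayer-Hetyei}) found the cone for Eulerian posets of rank
at most seven. Their extremal posets are far from being lattices. For polytopes,
B\'ar\'any asked whether the number of faces of each dimension is at least the
smaller of the numbers of vertices and facets
(\cite[Problem 15.6.5]{Billera-Bjorner}). Hinman proved this in \cite{Hinman1},
and extended it in \cite{Hinman2} to strongly regular spheres whose face posets
are CL-shellable and dual CL-shellable. B\'ar\'any also asked whether, in a fixed
dimension, the number of complete flags is at most a constant times the number of
faces (see \cite{Kalai-handbook}).

This paper determines the closed convex hull of the $f$-vectors of Eulerian
lattices in all ranks. In rank seven and above, the only constraints are Euler's
relation, the lower bounds given by the simplex, and the bound on vertex degrees
together with its dual. Moreover, every large integer vector well inside this cone
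is an $f$-vector. It follows that both of B\'ar\'any's questions have negative
answers for Eulerian lattices, and we find the exact rank at which each statement
begins to fail. To our knowledge the cone was not known in any rank above five.

The lattices are glued from Boolean algebras. Each piece contributes an error to
the Euler relations, and the pieces are mixed so that the errors nearly cancel.
Cancellation of this kind, for posets identified along their lower and upper
ranks, is used in \cite[Appendix A]{Bayer-Hetyei}. To obtain a lattice we pass to
a finite covering, as Eppstein, Kuperberg and Ziegler (\cite{EKZ}) did for
surfaces. The coverings we need are supplied by a theorem of Otto (\cite{Otto}),
which is the only substantial result used without proof.

The rest of this section fixes notation and defines the cone.
Section~\ref{sec-glue} turns each solution of a certain linear program into a
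sequence of Eulerian lattices. Section~\ref{sec-mix} solves the linear program.
Section~\ref{sec-ineq} proves the inequalities. Section~\ref{sec-cone} contains
the main theorems and their consequences.

\subsection{Background}

All posets are finite and graded, with minimum $\0$, maximum $\1$ and rank
function $\rho$. The {\em length} of an interval $[x,y]$ is
$\rho(x,y)=\rho(y)-\rho(x)$. For a poset of rank $n$, let $f_k$ be the number of
elements of rank $k$. The {\em $f$-vector} is $f=(f_1,\ldots,f_{n-1})$. Thus for
the face lattice of a $d$-polytope we have $n=d+1$, and $f_k$ counts the faces of
dimension $k-1$. The number of chains with rank set $\{i,j\}$ is $f_{ij}$. The
Boolean algebra of subsets of $[n]=\{1,\ldots,n\}$ is $B_n$, and its $f$-vector is
$b_n$. Constants implied by $O(\cdot)$ depend only on $n$.

The {\em defect} of a pair $x<y$ is
\[\delta(x,y)=\sum_{x\le z\le y}(-1)^{\rho(x,z)}.\]
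A poset is {\em Eulerian} if all its defects are zero. No connectivity is
assumed. The following fact is well known.

\begin{lemma}\label{even}
If all pairs of even length have defect zero, then the poset is Eulerian.
\end{lemma}
\begin{proof}
Let $\rho(x,y)$ be odd, and assume that all shorter pairs have defect zero. Sum
$(-1)^{\rho(z,w)}$ over $x\le z\le w\le y$. Grouping the terms by $z$ gives
$1+\delta(x,y)$, and grouping them by $w$ gives $1-\delta(x,y)$.
\end{proof}

\begin{definition}
For $n\ge4$, let $\cC_n$ be the cone of vectors $v\in\mathbb{R}^{n-1}$ with
nonnegative entries such that
\[\sum_{k=1}^{n-1}(-1)^kv_k=0,\qquad 2v_2\ge(n-1)v_1,\qquad
2v_{n-2}\ge(n-1)v_{n-1},\]
and, if $n=6$, also $3v_3\ge2v_2+2v_4$.
\end{definition}

We shall show that the closed convex hull of the $f$-vectors of Eulerian lattices
of rank $n$ is $b_n+\cC_n$.

\section{Lattices glued from Boolean algebras}\label{sec-glue}

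Fix $n\ge4$. A {\em rank pair} is a pair of integers $(i,j)$ with $0\le i<j\le n$;
its length is $j-i$.

\begin{definition}
A {\em pattern} is a set $\cS$ of rank pairs with the following properties.
\begin{enumerate}
\item[(P1)] $(0,n)\in\cS$, and if $(i,j)\in\cS$, $i'\le i$ and $j'\ge j$, then
$(i',j')\in\cS$.
\item[(P2)] Every member of $\cS$ has length at least $3$.
\item[(P3)] If $(i,j)\in\cS$ and $(i',j')\in\cS$, then $i<j'$.
\end{enumerate}
A {\em mixture} is a convex combination of indicator functions of patterns.
\end{definition}

A pattern lists the two-element chains that a copy of $B_n$ is to share with many
other copies. For any real function $g$ on rank pairs we put $g(k,k)=0$.

\begin{definition}
A function $g$ on rank pairs is {\em Eulerian} if, whenever $j-i$ is even,
\begin{equation}\label{E1}
\sum_{k=i}^{j}(-1)^{k-i}\binom{j-i}{k-i}\bigl(g(i,k)+g(k,j)\bigr)=0 .
\end{equation}
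Define $\lambda(g)\in\mathbb{R}^{n-1}$ by
$\lambda(g)_k=\binom nk\bigl(g(0,k)+g(k,n)\bigr)$.
The {\em residue} of a mixture $s$ is $r(s)=b_n-\lambda(s)$.
\end{definition}

Since $\sum_{i<k<j}(-1)^{k-i}\binom{j-i}{k-i}=-2$, equation (\ref{E1}) is
equivalent to
\begin{equation}\label{E2}
\sum_{i<k<j}(-1)^{k-i}\binom{j-i}{k-i}\bigl(g(i,j)-g(i,k)-g(k,j)\bigr)=0 .
\end{equation}
The aim of this section is the following theorem.

\begin{theorem}\label{realize}
Let $s$ be an Eulerian mixture with rational values. For every $M\ge2$ there are
an integer $N\ge M$ and an Eulerian lattice $L$ of rank $n$ such that
\[f(L)=N\,r(s)+O(N/M)\]
and $L$ has at least $n!\,N$ maximal chains.
\end{theorem}

\subsection{The gluing}

Let $\tilde\Gamma\to\Gamma$ be a covering of graphs, let $\alpha$ be a set of
edges of $\Gamma$, and let $c$ be a vertex of $\tilde\Gamma$. Write $\alpha(c)$
for the set of vertices that can be reached from $c$ along edges lying over
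$\alpha$.

\begin{theorem}[Otto]\label{otto}
Let $\Gamma$ be a finite connected graph, possibly with multiple edges, and let
$m_0\ge2$. Then $\Gamma$ has a finite connected covering $\tilde\Gamma$ with the
following property. Suppose that $2\le m\le m_0$, and that vertices $c_i$ of
$\tilde\Gamma$ and edge sets $\alpha_i$ of $\Gamma$, indexed by
$i\in\mathbb{Z}/m$, satisfy $c_{i+1}\in\alpha_i(c_i)$ for all $i$. Then for some
$i$,
\[(\alpha_{i-1}\cap\alpha_i)(c_i)\ \cap\ (\alpha_i\cap\alpha_{i+1})(c_{i+1})
\ne\emptyset .\]
\end{theorem}

In the language of \cite{Otto}, this says that there is a finite $m_0$-acyclic
groupoid over the constraint pattern $\Gamma$, that is, one with no coset cycle of
length at most $m_0$. The covering $\tilde\Gamma$ is a connected component of its
Cayley graph, and the sets $\alpha(c)$ are the cosets. We use $m_0=4$. The case
$m=2$ says that
\begin{equation}\label{two}
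\alpha(c)\cap\beta(c)=(\alpha\cap\beta)(c).
\end{equation}

Now let $s$ and $M$ be as in Theorem~\ref{realize}. Since $s$ is rational, it is
the average of the indicator functions of a finite family of patterns
$(\cS_\kappa:\kappa\in K)$. We may assume that each pattern in the family occurs
at least $M$ times. Define a graph $\Gamma$ on $K$ as follows. For distinct
$\kappa,\kappa'\in K$ and sets $S\subset T\subseteq[n]$ with
$(|S|,|T|)\in\cS_\kappa\cap\cS_{\kappa'}$, join $\kappa$ and $\kappa'$ by an edge
with label $(S,T)$. The {\em frame} of this edge is
\[\{R\subseteq[n]\::\:R\subseteq S\mbox{ or }R\supseteq T\}.\]
A frame is closed under unions and intersections. Let $E_R$ be the set of edges
whose frames contain $R$. The graph $\Gamma$ is connected by (P1).

Let $\tilde\Gamma$ be the covering given by Theorem~\ref{otto}, and let $N$ be its
number of vertices. A vertex $c$ over $\kappa$ has the pattern
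$\cS_c=\cS_\kappa$. Take a copy of $B_n$ for each vertex $c$, with elements
$(c,R)$, and identify $(c,R)$ with $(c',R)$ whenever $c'\in E_R(c)$. Call the
resulting set $X$. We refer to the vertices of $\tilde\Gamma$ as {\em copies}. If
$x\in X$ is the class of $(c,R)$, we say that $x$ has {\em type} $R$ and that the
copy $c$ {\em contains} $x$. A copy contains exactly one element of each type.

Call $(c,R)$ {\em low} if $(|R|,n)\in\cS_c$, {\em high} if $(0,|R|)\in\cS_c$, and
{\em private} otherwise. By (P3) it cannot be both low and high. Consider an edge
at $c$ that lies over $E_R$ and has label $(S,T)$. If $R\subseteq S$, then $R$ is
low at both ends of the edge, and the frame contains all subsets of $R$. If
$R\supseteq T$, then $R$ is high at both ends, and the frame contains all
supersets of $R$. Hence the three properties depend only on the element $x$ of
type $R$, and we have the following.
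\begin{quote}
$(*)$\quad All copies containing a low element of type $R$ contain the same
elements of types $R'\subseteq R$. All copies containing a high element of type
$R$ contain the same elements of types $R'\supseteq R$. A private element lies in
just one copy.
\end{quote}

Write $x\le y$ if some copy contains both $x$ and $y$, and the type of $x$ is a
subset of the type of $y$. If $x\le z$ and $z\le y$, then $(*)$, applied to $z$,
shows that one copy contains $x$, $z$ and $y$. So $X$ is a poset. Because
$\tilde\Gamma$ is connected, $X$ has a minimum and a maximum. It is graded, the
rank of an element being the size of its type.

\begin{proposition}\label{lattice}
The poset $X$ is a lattice.
\end{proposition}
\begin{proof}
Suppose $m\in\{3,4\}$, and let $x_i$ $(i\in\mathbb{Z}/m)$ be elements of types
$R_i$ such that $x_{i-1}$ and $x_i$ lie in a copy $c_i$. Apply Theorem~\ref{otto}
with $\alpha_i=E_{R_i}$. It shows that some three consecutive elements
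$x_{i-1},x_i,x_{i+1}$ lie in one copy.

It suffices to show that if $x,x'\le y,y'$, then $x,x'\le z\le y,y'$ for some $z$.
By the case $m=4$, applied to the cycle $x,y,x',y'$, either $x$ and $x'$ lie in a
common copy or $y$ and $y'$ do. Assume the former. By the case $m=3$ there is a
copy $c$ containing $x,x',y$ and a copy $c'$ containing $x,x',y'$. Let $R$ and
$R'$ be the types of $x$ and $x'$. By (\ref{two}),
$c'\in(E_R\cap E_{R'})(c)$. Frames are closed under unions, so
$E_R\cap E_{R'}\subseteq E_{R\cup R'}$. Thus $(c,R\cup R')$ and $(c',R\cup R')$
are the same element $z$, and it has the required property. The other case is the
same, with intersections in place of unions.
\end{proof}

Let $K_{ij}=\{\kappa\in K:(i,j)\in\cS_\kappa\}$.

\begin{lemma}\label{pairs}
Let $x<y$ have ranks $i$ and $j$, and let $c$ be a copy containing both.
\begin{enumerate}
\item[{\em (a)}] If $(i,j)\in\cS_c$, then the copies containing $x$ and $y$ all
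lie over $K_{ij}$, and the same number of them lie over each vertex of $K_{ij}$.
In particular there are at least $M$ of them.
\item[{\em (b)}] If $(i,j)\notin\cS_c$, then $[x,y]$ is Boolean. If in addition
$x$ is not high and $y$ is not low, then $c$ is the only copy containing $x$
and $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R\subset R'$ be the types of $x$ and $y$. By (\ref{two}), the copies
containing both form the set $(E_R\cap E_{R'})(c)$. An edge over
$E_R\cap E_{R'}$, with label $(S,T)$, is of one of three sorts:
\[R'\subseteq S,\qquad\quad R\supseteq T,\qquad\quad
\mbox{or}\quad R\subseteq S\mbox{ and }R'\supseteq T.\]
In the first case $y$ is low. In the second $x$ is high. In the third, $(i,j)$
belongs to the patterns at both ends of the edge.

In (a), $x$ is low and $y$ is high, so only the third sort occurs. The edges of
$E_R\cap E_{R'}$ therefore do not leave $K_{ij}$. Those with label $(R,R')$ make
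$K_{ij}$ connected. So the copies in question are the vertices of a covering of a
connected graph on $K_{ij}$.

In (b), no edge of the third sort meets $c$. If $y$ is low or $x$ is high, then
$[x,y]$ lies in $c$ by $(*)$. Otherwise $c$ is the only copy containing $x$ and
$y$. Since every chain $x\le z\le y$ lies in a copy, again $[x,y]$ lies in $c$.
\end{proof}

In case (a) we call the pair $x<y$ {\em shared}. If $x<y$ is shared, then $x$ is
low, $y$ is high, and every pair $u<w$ with $u\le x$ and $w\ge y$ is shared. Let
$\sigma$ be the number of shared pairs. A copy contains fewer than $3^n$
comparable pairs, so $\sigma\le3^nN/M$.

\begin{proposition}\label{approx}
The lattice $X$ has at least $n!\,N$ maximal chains, and
$f(X)=N\,r(s)+O(\sigma)$. Only shared pairs have nonzero defect, and the sum of
$|\delta(x,y)|$ over all pairs of even length is $O(\sigma)$.
\end{proposition}
\begin{proof}
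In a maximal chain, the last low element and its successor form a pair that is not
shared, by (P2). By Lemma~\ref{pairs}(b), the chain lies in at most one copy. This
gives the first claim.

The copies are evenly distributed over $K$, so there are exactly $N\,r(s)_k$
private elements of rank $k$. Every low element $x$ gives a shared pair $x<\1$,
and dually, so the other elements number $O(\sigma)$.

Pairs that are not shared have defect zero by Lemma~\ref{pairs}(b). Let $x<y$ be a
shared pair of ranks $i,j$, with $j-i$ even. For $x<z<y$, the pairs $x<z$ and
$z<y$ are not both shared. Call $z$ {\em free} if neither is. By
Lemma~\ref{pairs}(b), applied to one of these two pairs, a free $z$ lies in
exactly one copy together with $x$ and $y$. Let $\chi_c$ be the indicator function
of $\cS_c$. Then
\[\sum_{z\ \mathrm{free}}(-1)^{\rho(x,z)}=\sum_{c\ni x,y}\ \sum_{i<k<j}
(-1)^{k-i}\binom{j-i}{k-i}\bigl(1-\chi_c(i,k)-\chi_c(k,j)\bigr).\]
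A pattern containing $(i,k)$ or $(k,j)$ contains $(i,j)$. So by
Lemma~\ref{pairs}(a) the right side is a multiple of the left side of (\ref{E2})
for $g=s$, and it vanishes. Hence $|\delta(x,y)|$ is at most $2$ plus the number
of elements $z$ that are not free.

Finally, if $x<z$ is shared, then $z$ is high, and at most $2^n$ elements $y$ lie
above $z$. The dual statement holds as well. So there are $O(\sigma)$ triples
$x<z<y$ in which $z$ is not free.
\end{proof}

\subsection{Removing the defects}

\begin{definition}
A {\em marked lattice} is a graded lattice of rank $n$ together with a nonempty
order ideal $I$ and a nonempty order filter $F$, disjoint from each other, such
that
\begin{enumerate}
\item[($i$)] $[\0,x]$ is Boolean for $x\in I$, and $[y,\1]$ is Boolean for
$y\in F$;
\item[($ii$)] $\delta(x,y)=0$ unless $x\in I$ and $y\in F$.
\end{enumerate}
\end{definition}

The lattice $X$ is marked by its low and high elements.

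Let $(L,I,F)$ and $(L',I',F')$ be marked lattices. Take $x<y$ with $x\in I$,
$y\in F$, and $x'<y'$ of the same ranks with $x'\in I'$, $y'\in F'$. To
{\em attach $L'$ to $L$ at $x<y$} is to identify $[\0,x]$ with $[\0,x']$ and
$[y,\1]$ with $[y',\1]$ by any isomorphisms, and to take the union of the two
orders. When $L'=B_n$ we mark it by $[\0,x']$ and $[y',\1]$.

\begin{lemma}\label{attach}
The result $L''$ is a lattice, marked by $I\cup I'$ and $F\cup F'$. If $u\le x$
and $w\ge y$, then its defect at $u<w$ is
\begin{equation}\label{change}
\delta_L(u,w)+\delta_{L'}(u,w)-\varphi(u,w).
\end{equation}
Here $\varphi(u,w)$ is an integer depending only on the ranks of $u,x,y,w$, with
$|\varphi|\le2$, and $\varphi(x,y)=2$ if $\rho(x,y)$ is even. Every other interval
of $L''$ is an interval of $L$ or of $L'$.
\end{lemma}
\begin{proof}
Let $Z=[\0,x]\cup[y,\1]$ be the common part. An element outside $Z$ lies above no
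element of $[y,\1]$ and below no element of $[\0,x]$. So the union of the two
orders is transitive, and no element of $L\setminus Z$ is comparable to an element
of $L'\setminus Z$. The statement about the other intervals follows. Formula
(\ref{change}) holds with
\[\varphi(u,w)=\sum_{z\in Z\cap[u,w]}(-1)^{\rho(u,z)}.\]
This is a sum over the Boolean intervals $[u,x]$ and $[y,w]$, each of which
contributes zero unless it is a single element.

If $u\in L\setminus Z$ and $u'\in L'\setminus Z$, their common upper bounds lie in
$[y,\1]$, and the least is $(u\vee y)\vee(u'\vee y)$. If two elements of $L$ have
an upper bound in $L'\setminus Z$, then both lie in $[\0,x]$, and their join in
$[\0,x]$ is below that bound. So joins in $L$, and likewise joins in $L'$, remain
joins. Thus $L''$ is a lattice. The conditions on the marking follow from the
description of the intervals.
\end{proof}

For even $m\ge4$ and $q\ge1$, let $Q_{m,q}$ be the face lattice of a PL
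triangulation of the connected sum of $q$ copies of $S^1\times S^{m-3}$. It has
rank $m$, and its proper intervals are Eulerian. The manifold has Euler
characteristic $2-2q$, so $\delta(\0,\1)=2q$.

\begin{lemma}\label{repair}
Let $L$ be a marked lattice in which all defects of length two vanish and all
defects of even length are divisible by $2^n$. Let $D$ be the sum of the absolute
values of the defects of even length. Then $L$ can be made Eulerian by attachments
that add $O(D)$ elements.
\end{lemma}
\begin{proof}
We treat the lengths $m=4,6,\ldots$ in turn. Suppose that all defects of even
length less than $m$ vanish, and that all defects of even length are divisible by
$q$, where $q$ is a power of two with $2\le q\le2^n$. We remove the defects of
length $m$, at the price of replacing $q$ by $q/2$. Let $x<y$ have length $m$,
ranks $i$ and $j$, and nonzero defect.

To lower $\delta(x,y)$ by $q$, attach $q/2$ Boolean algebras at $x<y$. By
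Lemma~\ref{attach}, the only other defects that change are longer ones, and they
change by multiples of $q/2$.

To raise $\delta(x,y)$ by $q$, we first build an auxiliary lattice. Defects
multiply in Cartesian products, a one-element interval counting as $1$. So in
$B_i\times Q_{m,q}\times B_{n-j}$ the only pairs with nonzero defect are
\[(A,\0,A')<(A,\1,A'),\]
and each has defect $2q$. Mark this product by the elements whose middle
coordinate is $\0$ or $\1$, respectively. Let $x'<y'$ be the pair with $A=[i]$ and
$A'=\emptyset$; its ranks are $i$ and $j$. At each of the other pairs with nonzero
defect, attach $q$ Boolean algebras. In the resulting marked lattice $L'$, all
defects are divisible by $q$, and the only nonzero defect of length at most $m$ is
$\delta(x',y')=2q$. Now attach $L'$ and $q/2-1$ Boolean algebras at $x<y$. By
(\ref{change}), $\delta(x,y)$ increases by $2q-q=q$. All other changes, and all
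new nonzero defects, occur at longer pairs and are multiples of $q/2$.

Each of these two operations adds $O(1)$ elements and changes $D$ by $O(1)$,
because only $O(1)$ pairs $u<w$ satisfy $u\le x$ and $w\ge y$. At most $D$
operations remove all defects of length $m$. There are fewer than $n/2$ values of
$m$, so $q$ remains even and the total cost is $O(D)$. Lemma~\ref{even} finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realize}]
It remains to arrange the divisibility required in Lemma~\ref{repair}. We attach
Boolean algebras to $X$ at shared pairs, and count them as additional copies. Let
$\nu(x,y)$ be the number of copies containing $x$ and $y$, and define $\nu(x,z,y)$
similarly. An attachment at a shared pair increases $\nu$ by one for that pair,
and affects no other shared pair of the same or smaller length. Go through the
shared pairs in order of increasing length, attaching fewer than $2^n$ Boolean
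algebras at each, so as to obtain $\nu(x,y)\equiv1\pmod{2^n}$ for every shared
pair.

Let $x<y$ be shared, and let $z\in[x,y]$ in the enlarged lattice. If $z$ is $x$ or
$y$, then $\nu(x,z,y)=\nu(x,y)$. If $x<z$ is shared, then
$\nu(x,z,y)=\nu(x,z)$, and dually. If $z$ is a new element, then $\nu(x,z,y)=1$.
If $z$ is free, then also $\nu(x,z,y)=1$: a new copy containing $x$, $z$ and $y$
would have $z$ in its part common with $X$, and then $x<z$ or $z<y$ would be
shared. In every case $\nu(x,z,y)\equiv1$. Each copy is Eulerian, so
\[\delta(x,y)\equiv\sum_{x\le z\le y}(-1)^{\rho(x,z)}\nu(x,z,y)=0\pmod{2^n}.\]
All other pairs, including those of length two, still have defect zero.

We have made $O(\sigma)$ attachments. By Proposition~\ref{approx} and
Lemma~\ref{attach}, the quantity $D$ of Lemma~\ref{repair} is $O(\sigma)$. So
$O(\sigma)=O(N/M)$ further elements produce an Eulerian lattice $L$. Maximal
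chains of $X$ remain maximal in $L$, and the theorem follows from
Proposition~\ref{approx}.
\end{proof}

\section{Eulerian mixtures}\label{sec-mix}

We now show that every direction in $\cC_n$ comes from Eulerian mixtures. For
$n\ge6$ we find one with residue zero and perturb it. The first step ignores
positivity. Let $e_1,\ldots,e_{n-1}$ be the standard basis of $\mathbb{R}^{n-1}$.

\begin{lemma}\label{hooks}
Let $n\ge5$, and let $v$ be a rational vector with $\sum_k(-1)^kv_k=0$. Then
$v=\lambda(g)$ for a rational Eulerian function $g$ that vanishes at $(0,n)$ and
at all rank pairs of length at most two.
\end{lemma}
\begin{proof}
Represent a function $g$ by the strictly upper triangular matrix $G$ with entries
$g(i,j)/(j-i)!$, for $0\le i<j\le n$. Let $J$ be the matrix with ones just above
the diagonal and zeros elsewhere. Let a bar denote multiplication of the $(i,j)$
entry by $(-1)^{j-i}$. Then (\ref{E1}) says that the $(i,j)$ entry of
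$\bar Ge^{J}+e^{-J}G$ is zero. For any strictly upper triangular $U$, the matrix
$G=Ue^J-e^J\bar U$ satisfies $\bar Ge^J+e^{-J}G=0$.

Take $1\le i<j\le n-1$ with $j-i\ge2$, and let $U$ have the single nonzero entry
$1/(j-i)!$ in position $(i,j)$. The corresponding Eulerian function $h$ is given
by $h(i,j)=1-(-1)^{j-i}$,
\[h(i,l)=\binom{l-i}{j-i}\quad(l>j),\qquad
h(k,j)=-(-1)^{j-i}\binom{j-k}{j-i}\quad(k<i),\]
and is zero elsewhere. It vanishes where required, and
\[\lambda(h)=\frac{n!}{i!\,(j-i)!\,(n-j)!}\bigl(e_i-(-1)^{j-i}e_j\bigr).\]
The graph on $\{1,\ldots,n-1\}$ that joins numbers differing by at least two is
connected. Hence these vectors span the hyperplane $\sum_k(-1)^kv_k=0$.
\end{proof}

For $0\le a\le n-3$ and $3\le b\le n$ with $a<b$, define the pattern
\[\cT_{a,b}=\{(i,n):i\le a\}\cup\{(0,j):j\ge b\},\]
and abbreviate $\cT_{a,a+1}$ to $\cT_a$, for $2\le a\le n-3$. From here on we
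identify a pattern with its indicator function. A rank pair $(i,j)$ is
{\em interior} if $i\ge1$, $j\le n-1$ and $j-i\ge3$.

\begin{lemma}\label{null}
For every $n\ge7$ there is a rational Eulerian mixture $s^*$ with $r(s^*)=0$ that
can be written as a convex combination in which positive weight is given
\begin{enumerate}
\item[{\em ($i$)}] to each of the patterns $\cT_2,\ldots,\cT_{n-3}$, and
\item[{\em ($ii$)}] for each interior pair, to two patterns that differ in just
that pair.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $n=7$. Take $32s^*(i,j)$ from the following table, and let $s^*$ vanish
on pairs of length at most two.
\[\begin{array}{c|ccccc}
 & j=3 & j=4 & j=5 & j=6 & j=7\\ \hline
i=0 & 10 & 22 & 32 & 32 & 32\\
i=1 &    & 1  & 4  & 7  & 32\\
i=2 &    &    & 1  & 4  & 32\\
i=3 &    &    &    & 1  & 22\\
i=4 &    &    &    &    & 10
\end{array}\]
We have $s^*(0,k)+s^*(k,7)=1$ for $1\le k\le6$, so the residue is zero. In length
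four, equation (\ref{E1}) reads
\begin{equation}\label{four}
g(i,i+4)=2\bigl(g(i,i+3)+g(i+1,i+4)\bigr)
\end{equation}
for any $g$ that vanishes in lengths one and two. The table satisfies it. For each
of $(0,6)$ and $(1,7)$, equation (\ref{E1}) reads
\[2\cdot32-6(32+7)+15(22+4)-20(10+1)=0.\]

Give weight $10/32$ to each of $\cT_2$ and $\cT_4$. Order the six interior pairs
by inclusion of the corresponding intervals. For each filter $\mathcal U$ of this
poset, $\cT_3\cup\mathcal U$ is a pattern. The interior entries of the table
increase strictly along this order, and lie strictly between $0$ and $12$. After
division by $12$ they give an interior point of the order polytope, whose vertices
are the filters. So the remaining weight $12/32$ can be distributed over all the
patterns $\cT_3\cup\mathcal U$, each receiving a positive amount, so as to produce
$s^*$. This proves ($i$) and ($ii$) for $n=7$.

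Now suppose that $s^*$ is given in rank $n$. For $1\le t\le n+1$, let
$\phi_t(i)=i$ if $i<t$, and $\phi_t(i)=i-1$ if $i\ge t$. If $\cS$ is a pattern in
rank $n$, then
\[\cS^t=\{(i,j):(\phi_t(i),\phi_t(j))\in\cS\}\]
is a pattern in rank $n+1$. Replace each pattern $\cS$ in $s^*$ by the average of
the $\cS^t$, and call the resulting mixture $s'$. For $S\subseteq T\subseteq[n+1]$
put $s_t(S,T)=s^*(|S\setminus\{t\}|,|T\setminus\{t\}|)$. Counting the values of
$t$ in $S$, in $T\setminus S$ and outside $T$ shows that $s'(|S|,|T|)$ is the
average of the numbers $s_t(S,T)$. If $|T\setminus S|$ is even, then
\[\sum_{S\subseteq R\subseteq T}(-1)^{|R\setminus S|}
\bigl(s_t(S,R)+s_t(R,T)\bigr)=0.\]
Indeed, for $t\in T\setminus S$ the terms cancel in pairs, and otherwise this is
an instance of (\ref{E1}) for $s^*$. Averaging over $t$ shows that $s'$ is
Eulerian. Also $s_t(\emptyset,R)+s_t(R,[n+1])=1$ for every $R$, so $r(s')=0$.

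Property ($i$) persists because $(\cT_a)^n=\cT_a$ and $(\cT_a)^2=\cT_{a+1}$, the
right sides being taken in rank $n+1$. For ($ii$), let $(i,j)$ be interior in rank
$n+1$. Take $t=1$ if $i\ge2$, take $t=n+1$ if $i=1$ and $j<n$, and take $t=3$ if
$(i,j)=(1,n)$. Then $(\phi_t(i),\phi_t(j))$ is interior in rank $n$, and $(i,j)$
is its only preimage. If $\cS_1$ and $\cS_2$ differ in just that pair, then
$\cS_1^t$ and $\cS_2^t$ differ in just $(i,j)$.
\end{proof}

\begin{proposition}\label{directions}
Let $n\ge6$. For every rational $v\in\cC_n$, including $v=0$, there is a rational
Eulerian mixture with residue $\varepsilon v$ for some $\varepsilon>0$.
\end{proposition}
\begin{proof}
For $n\ge7$ take $s^*$ from Lemma~\ref{null}. For $n=6$ take
$s^*=(\cT_2+\cT_3)/2$. This has residue zero and satisfies (\ref{four}). At
$(0,6)$, equation (\ref{E1}) reads $2-12+30-20=0$.

Call a function $g$ {\em feasible} if $s^*+\varepsilon g$ is a mixture for all
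small $\varepsilon>0$. The feasible functions form a convex cone. This cone
contains $\cS'-\cS$ whenever $\cS$ has positive weight in $s^*$ and $\cS'$ is any
pattern. It suffices to find a feasible rational Eulerian $g$ with
$\lambda(g)=-v$.

Put $p_k=v_k/\binom nk$. Since $v\in\cC_n$, all $p_k$ are nonnegative,
$p_2\ge p_1$, and $p_{n-2}\ge p_{n-1}$. Let $u_{i,j}$ be the indicator function of
the single pair $(i,j)$. The following functions are feasible:
\begin{align*}
\pm(u_{0,k}-u_{k,n})&=\pm(\cT_{k-1}-\cT_k) &&(3\le k\le n-3),\\
-u_{k,n}&=\cT_{k-1,k+1}-\cT_k &&(2\le k\le n-3),\\
-u_{1,n}-u_{2,n}&=\cT_{0,3}-\cT_2,\\
-u_{0,n-2}&=\cT_{n-3,n-1}-\cT_{n-3},\\
-u_{0,n-2}-u_{0,n-1}&=\cT_{n-3,n}-\cT_{n-3}.
\end{align*}
Suppose that $g$ vanishes at $(0,n)$ and in lengths at most two, and that
$\lambda(g)=-v$, that is, $g(0,k)+g(k,n)=-p_k$ for all $k$. Then the restriction
of $g$ to the pairs that are not interior equals
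\begin{align*}
&\sum_{k=3}^{n-3}\Bigl(g(0,k)(u_{0,k}-u_{k,n})-p_ku_{k,n}\Bigr)
-p_1(u_{1,n}+u_{2,n})-(p_2-p_1)u_{2,n}\\
&\qquad{}-p_{n-1}(u_{0,n-2}+u_{0,n-1})-(p_{n-2}-p_{n-1})u_{0,n-2},
\end{align*}
and so it is feasible. Only the restriction to the interior pairs remains.

For $n\ge7$, both $u_{i,j}$ and $-u_{i,j}$ are feasible for every interior pair,
by Lemma~\ref{null}($ii$). So the function $g$ obtained by applying
Lemma~\ref{hooks} to $-v$ is feasible.

For $n=6$, the extra inequality defining $\cC_6$ says that
$\theta=2p_3-p_2-p_4\ge0$. Define $g$ by
\begin{gather*}
g(1,6)=-p_1,\quad g(2,6)=-p_2,\quad g(0,4)=-p_4,\quad g(0,5)=-p_5,\\
g(3,6)=-\frac{p_2}2-\frac\theta4,\quad g(0,3)=-\frac{p_4}2-\frac\theta4,\quad
g(1,4)=g(2,5)=\frac\theta4,\quad g(1,5)=\theta,
\end{gather*}
and zero elsewhere. Then $\lambda(g)=-v$ and (\ref{four}) holds. Equation
(\ref{E1}) at $(0,6)$ is the relation $\sum_k(-1)^kv_k=0$. The interior part of
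$g$ is a nonnegative combination of $u_{1,5}$ and $u_{1,5}+u_{1,4}+u_{2,5}$.
Adding either of these to $\cT_2$ gives a pattern, so both are feasible.
\end{proof}

\section{Inequalities}\label{sec-ineq}

The inequalities of this section are not new. For $5$-polytopes the last one is
due to Kalai (\cite{Kalai-basis}). We include proofs to show that they need
neither convexity nor connectivity.

\begin{proposition}\label{valid}
Let $L$ be an Eulerian lattice of rank $n\ge4$. Then $f(L)\in b_n+\cC_n$.
\end{proposition}
\begin{proof}
We first show, in every rank $n\ge1$, that each coatom $y$ fails to lie above some
atom. This is clear for $n=1$. Otherwise choose $z$ covered by $y$, and let $y'$
be the other coatom above $z$. By induction some atom $x\le y'$ is not below
$z=y\wedge y'$, and then $x\not\le y$. The intervals $[\0,y]$ and $[x,\1]$ are
disjoint, so induction gives $f_k\ge\binom{n-1}{k}+\binom{n-1}{k-1}=\binom nk$.

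In particular each atom lies below at least $n-1$ elements of rank two. Each
element of rank two covers exactly two atoms. Hence $2f_2\ge(n-1)f_1$, and dually
$2f_{n-2}\ge(n-1)f_{n-1}$. Euler's relation is the equation $\delta(\0,\1)=0$.

Let $n=6$. Every interval of length three has at least three atoms and at least
three coatoms. Summing over the intervals with end ranks $1,4$, and over those
with end ranks $2,5$, gives
\begin{equation}\label{poly}
2f_{24}\ge3f_{14},\qquad2f_{24}\ge3f_{25}.
\end{equation}
For $z$ of rank three, let $a(z)$ be the number of elements it covers and $a'(z)$
the number covering it. Summing $(a(z)-3)(a'(z)-3)\ge0$ over $z$ gives
\[2f_{24}-3f_{23}-3f_{34}+9f_3\ge0.\]
Add these three inequalities, and use the Euler relations
$f_{14}-f_{24}+f_{34}=2f_4$ and $f_{23}-f_{24}+f_{25}=2f_2$. The result is
$9f_3\ge6f_2+6f_4$.

All of these relations hold with equality for $B_n$, so $f(L)-b_n\in\cC_n$.
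\end{proof}

\section{The cone and its integer points}\label{sec-cone}

\begin{theorem}\label{main}
For every $n\ge4$, the closed convex hull of the $f$-vectors of Eulerian lattices
of rank $n$ is $b_n+\cC_n$.
\end{theorem}
\begin{proof}
Let $H$ be the closed convex hull. Proposition~\ref{valid} gives
$H\subseteq b_n+\cC_n$, and $b_n\in H$. If $f(L_m)/N_m\to v$ for Eulerian lattices
$L_m$ and numbers $N_m\to\infty$, then $v$ is a recession direction of $H$. By
Theorem~\ref{realize}, this applies to the residue of every rational Eulerian
mixture. The recession directions form a closed convex cone. For $n\ge6$ the
theorem therefore follows from Proposition~\ref{directions}.

For $n=5$ the cone $\cC_5$ is generated by $(1,2,2,1)$, $(1,2,1,0)$, $(0,1,2,1)$
and $(0,1,1,0)$. These are, up to positive factors, the residues of
\[\cT_{0,5},\qquad\tfrac12(\cT_{0,3}+\cT_{0,4}),\qquad
\tfrac12(\cT_{1,5}+\cT_{2,5}),\qquad
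\tfrac12\bigl(\cT_{1,4}+(\cT_{1,4}\cup\{(1,4)\})\bigr).\]
All four mixtures satisfy (\ref{four}), and so are Eulerian. For $n=4$ the two
generators $(2,3,1)$ and $(1,3,2)$ come from prisms and bipyramids over large
polygons.
\end{proof}

Away from the boundary of the cone, the inequalities characterize the large
$f$-vectors themselves.

\begin{theorem}\label{integer}
Let $n\ge4$, and let $\cD$ be a closed convex cone whose nonzero points lie in the
relative interior of $\cC_n$. Then all but finitely many integer points of
$b_n+\cD$ are $f$-vectors of Eulerian lattices.
\end{theorem}
\begin{proof}
Let $L$ and $L'$ be Eulerian lattices of rank $n$. Identify their minima and their
maxima. If $n$ is odd, the result is Eulerian by Lemma~\ref{even}; put $w=0$. If
$n$ is even, also attach $Q_{n,2}$ at $\0<\1$. The result is Eulerian by
(\ref{change}); put $w=f(Q_{n,2})$. In either case $f(L)+f(L')+w$ is the
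$f$-vector of an Eulerian lattice. So the vectors $f(L)+w$ form an additive
semigroup $\Sigma$. It lies in the group $\Lambda$ of integer vectors with
alternating sum zero.

We claim that differences of $f$-vectors of polytopes generate $\Lambda$. Identify
$v$ with the polynomial $\sum_kv_kt^{k-1}$. Then $\Lambda$ consists of the
polynomials $(1+t)P(t)$, where $P$ has integer coefficients and degree at most
$n-3$. For $n=3$ polygons give $1+t$. Taking pyramids multiplies differences by
$1+t$, so by induction we obtain every $P$ with $P(-1)=0$. Gluing a simplex onto a
facet of a simplex gives $P(t)=(1+t)^{n-2}-t^{n-2}$, for which $P(-1)=\pm1$. This
proves the claim.

By the proof of Theorem~\ref{main}, the closure of the convex cone generated by
$\Sigma$ contains $\cC_n$. By compactness there is a finite set
$\Sigma_0\subset\Sigma$ that generates the group $\Lambda$, and whose cone $\cC'$
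contains $\cD\setminus\{0\}$ in its relative interior. Each point of
$\Lambda\cap\cC'$ is a nonnegative integer combination of $\Sigma_0$ plus one of
finitely many remainders. Each remainder is an integer combination of $\Sigma_0$.
So if $z$ is a large multiple of the sum of the members of $\Sigma_0$, then
$\Lambda\cap(z+\cC')\subseteq\Sigma$. All points of $b_n+w+\cD$ outside a bounded
set lie in $z+\cC'$, and the theorem follows.
\end{proof}

We return to the questions raised in the introduction.

\begin{corollary}
Every Eulerian lattice of rank $n\le6$ has a unimodal $f$-vector and satisfies
B\'ar\'any's inequality $f_k\ge\min(f_1,f_{n-1})$ for all $k$. For every $n\ge7$,
every $k$ with $3\le k\le n-3$, and every $\varepsilon>0$, there is an Eulerian
lattice of rank $n$ with
\[f_k<\varepsilon\min(f_1,f_{n-1}).\]
\end{corollary}
\begin{proof}
For $n\le3$ there is nothing to prove. For $4\le n\le6$,
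Proposition~\ref{valid} gives $f_1\le f_2$ and $f_{n-2}\ge f_{n-1}$, and for $n=6$
also $f_3\ge\min(f_2,f_4)$. This proves the first statement.

Let $n\ge7$ and $v=(2,n-1,0,\ldots,0,n-1,2)$. If $n$ is odd, then $v\in\cC_n$. If
$n$ is even, choose an odd $j\ne k$ with $3\le j\le n-3$; then
$v+(2n-6)e_j\in\cC_n$. Apply Proposition~\ref{directions} and
Theorem~\ref{realize}.
\end{proof}

For example, there are Eulerian lattices of rank seven whose $f$-vectors are, in
the limit, proportional to $(1,3,0,0,3,1)$. By Hinman's theorem no polytopes come
near this direction.

\begin{corollary}
The ratio of the number of maximal chains to the number of elements is bounded on
Eulerian lattices of rank $n$ if and only if $n\le5$.
\end{corollary}
\begin{proof}
For $n\ge6$, apply Proposition~\ref{directions} with $v=0$, and then
Theorem~\ref{realize}. The resulting lattice has $O(N/M)$ elements and at least
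$n!\,N$ maximal chains.

The cases $n\le3$ are trivial. For $n=4$ there are $4f_2$ maximal chains, and for
$n=5$ there are $4f_{24}$. In rank five the first inequality of (\ref{poly}) still
holds, as do the relations $f_{14}-f_{24}+f_{34}=2f_4$ and $f_{34}=2f_3$. Together
they give $f_{24}\le6f_3$.
\end{proof}

The lattices constructed here are not face lattices of spheres or manifolds. The
interior of a shared interval is often disconnected; in length three it is a
disjoint union of many polygons. So the results do not decide B\'ar\'any's question
on flags for polytopes, nor either of his questions for general strongly regular
spheres. They show that a proof for those classes must use more than the lattice
property and the Euler relations. A natural next problem is to find the cone for
Eulerian lattices in which every open interval of length at least three is
connected. In rank five this is closely related to the lower bound problem of
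\cite{Ziegler}.

\end{document}
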